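\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[authoryear]{natbib}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\Force}{\mathrm{Force}}

\begin{document}
\title{Linear Modal Logics and the Generic Multiverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamkins and L\"owe proved that the principles of forcing valid in a model of $ZFC$ always form a modal logic between $S4.2$ and $S5$. They asked whether any logic other than these two can occur. This paper shows that infinitely many do, and that $S4.3$ is among them. The proof shares a step with an argument that Meadows used to study the internal categoricity of Steel's generic multiverse.
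\end{abstract}

\maketitle

Forcing gives set theory a natural notion of possibility. A statement is possible if it holds in some generic extension, and necessary if it holds in all of them. \citet{HL08} determined the modal principles that $ZFC$ proves about this notion: they are exactly the theorems of $S4.2$. A particular model may validate more. For example, a model of the maximality principle, according to which every possibly necessary statement is already true, validates all of $S5$ \citep{SV02,Ham03}. No model goes further than that.

This leaves a gap, and Hamkins and L\"owe asked whether anything lives in it. There is some reason to expect that nothing does. A model falls short of $S5$ when it has an unpushed \emph{button}, that is, a statement that can be made permanently true but has not been yet. In the familiar examples, one such button comes with many others. If some definable cardinal is waiting to be collapsed, there are usually definable stationary sets waiting to be killed, and enough independent buttons bring the logic all the way down to $S4.2$. We are going to see that this expectation is wrong. For each finite $k$ there is a model with exactly $k$ unpushed buttons, up to equivalence, and these can only be pushed in one order. Different values of $k$ give different logics, and in the limit we obtain a model whose logic is exactly $S4.3$.

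One step of the proof follows \citet{Mea25}, who shows that the theory $MV$ of \citet{Ste14} has an internally categorical axiomatization. His problem is to recognize a model supplied from outside as one of the worlds of a given multiverse. He solves it by trapping that model between two worlds and applying the intermediate model theorem. In the same paper, he separates two multiverses by reassembling a class generic inside a model built from a different one. We shall make similar moves for another purpose. Inside an arbitrary forcing extension, we reassemble a class generic and so obtain an inner model whose necessary truths were fixed in advance. We then trap that inner model, conclude that it is a ground, and transfer those truths to the extension.

Here is the plan. Section~\ref{s1} states the theorem and reduces it to three first order schemata. Section~\ref{s2} describes the multiverse in which we work. Section~\ref{s3} contains the main construction, and Section~\ref{s4} derives the result for $S4.3$. Section~\ref{s5} considers what remains open.

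\section{What is the modal logic of a model?}\label{s1}

Throughout, \emph{extension} means set-generic extension, with the trivial one allowed. For a sentence $\sigma$ of $\mathcal L_\in$, we write $\Box\sigma$ for the sentence saying that every poset forces $\sigma$, and $\Diamond\sigma$ for $\neg\Box\neg\sigma$. A modal formula $\varphi(p_1,\dots,p_k)$ is \emph{valid} in a model $W$ of $ZFC$ if $W\models\varphi(\sigma_1,\dots,\sigma_k)$ for all sentences $\sigma_1,\dots,\sigma_k$. No parameters are allowed. The set of formulae valid in $W$ is denoted $\Force^W$.

\begin{fact}\citep{HL08}
If $W\models ZFC$, then $S4.2\subseteq\Force^W\subseteq S5$. If $ZFC$ is consistent, both bounds are attained.
\end{fact}

A sentence $\sigma$ is a \emph{button} in $W$ if $W\models\Diamond\Box\sigma$, and it is \emph{pushed} if $W\models\Box\sigma$. Buttons $\sigma$ and $\tau$ are \emph{equivalent} if $W\models\Box(\Box\sigma\leftrightarrow\Box\tau)$. For them to be \emph{independent}, it must at least be possible to push either without pushing the other. Hamkins and L\"owe raise the following questions.
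\begin{enumerate}
\item Is there a model $W$ for which $\Force^W$ is neither $S4.2$ nor $S5$?
\item Can a model have an unpushed button without having two independent buttons?
\end{enumerate}
I know of no published answer to either.\footnote{I have a recollection of unpublished work by Alexander Block and Hamkins on these questions, which I have not seen. I therefore claim no priority for the case $n=2$ of Theorem~\ref{main}, which is also much easier than the later cases. See Proposition~\ref{warm}.} The closest published results that I know obtain other logics by changing the modality. In particular, \citet{HLL15} obtain $S4.3$ by allowing only collapse forcing. Here, every poset is allowed.

A \emph{cluster} of a preorder is a maximal set of mutually related points. For $1\le n<\omega$, let $\Lambda_n$ be the set of formulae valid on all finite linear preorders with at most $n$ clusters, and let $\Lambda_\omega=\bigcap_{n<\omega}\Lambda_n$. The following is standard; see \citet{CZ97}.

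\begin{fact}\label{modal}
$S5=\Lambda_1\supsetneq\Lambda_2\supsetneq\Lambda_3\supsetneq\dots\supsetneq\Lambda_\omega=S4.3\supsetneq S4.2$.
\end{fact}

Both questions then have a positive answer.

\begin{thm}\label{main}
Suppose $ZFC$ is consistent and $1\le n\le\omega$. Then there is a model $W$ of $ZFC$ with $\Force^W=\Lambda_n$. When $n$ is finite, we can also arrange that $W$ has exactly $n-1$ unpushed buttons up to equivalence, and that for any buttons $\sigma$ and $\tau$,
\[
W\models\Box(\Box\sigma\to\Box\tau)\vee\Box(\Box\tau\to\Box\sigma).
\]
\end{thm}

\subsection{Three schemata}

In Section~\ref{s2} we shall give parameter-free definitions of two numbers: the \emph{depth} $d\le\omega$ and the \emph{dial} $e<\omega$. The definitions do not matter yet. Consider the following schemata, where $m$ and $j<\ell$ are numerals and $\sigma$ is any sentence.
\begin{description}
\item[(Descent)] $\Box(d\le m\to\Box\,d\le m)$.
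\item[(Access)] $\Box\big(d\ge m\to\Diamond(d=m\wedge e\equiv j\bmod\ell)\big)$.
\item[(Recurrence)] $\Diamond(d=m\wedge\sigma)\to\Box\big(d\ge m\to\Diamond(d=m\wedge\sigma)\big)$.
\end{description}
The first two say that forcing never raises the depth, and that it can reach any lower or equal depth with any setting of the dial. The third says that whatever can happen at a given depth remains possible until we have passed that depth.

Our first lemma is an instance of the labeling method of \citet{HL08} and \citet{HLL15}, with a dial in the sense of \citet{HLin22}.

\begin{lem}\label{upper}
If $1\le n<\omega$ and $W$ satisfies $ZFC$, Descent, Access and $d\ge n-1$, then $\Force^W\subseteq\Lambda_n$.
\end{lem}

\begin{proof}
Suppose $\varphi$ fails at a point $w_0$ of a finite linear preorder $K$ with at most $n$ clusters, under a valuation $v$. We may assume that $w_0$ is in the first cluster. List the clusters from first to last as $K_r,\dots,K_0$, so that $r\le n-1$. Let $\ell=|K|$, and choose surjections $s_m:\ell\to K_m$ such that $s_r$ sends $W$'s value of $e\bmod\ell$ to $w_0$. Define the \emph{label} of the universe to be $s_{\min(d,r)}(e\bmod\ell)$.

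The label of $W$ is $w_0$. By Descent and Access, it is necessary in $W$ that the possible labels are exactly those accessible in $K$ from the current label. Let $\sigma_p$ say that the label belongs to $v(p)$. An induction on $\psi$ now shows that, necessarily in $W$, the instance $\psi(\vec\sigma)$ holds iff $\psi$ holds in $K$ at the current label. So $\varphi(\vec\sigma)$ fails in $W$.
\end{proof}

Recurrence gives the other inclusion.

\begin{lem}\label{lower}
Suppose $1\le n<\omega$ and $W$ satisfies $ZFC$, Descent, Recurrence and $d=n-1$. Then:
\begin{enumerate}
\item $\Lambda_n\subseteq\Force^W$; and
\item for each button $\sigma$ there is some $m<n$ with $W\models\Box(\Box\sigma\leftrightarrow d\le m)$.
\end{enumerate}
\end{lem}

\begin{proof}
Note first that $W\models\Box\,d\le n-1$.

(1) Fix $\varphi\in\Lambda_n$, written with $\Diamond$ as its only modality, and fix a substitution $\psi\mapsto\psi^*$ of sentences for variables. A \emph{type} is a conjunction that contains exactly one of $\psi^*$ and $\neg\psi^*$ for each subformula $\psi$ of $\varphi$. Let
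\[
K=\{(m,\tau)\mid m<n,\ \tau\text{ is a type, and }W\models\Diamond(d=m\wedge\tau)\}.
\]
Let $(m',\tau')$ be accessible from $(m,\tau)$ when $m'\le m$. This is a finite linear preorder with at most $n$ clusters. Make a variable $p$ true at $(m,\tau)$ when $\tau$ affirms $p^*$.

We claim that a subformula $\psi$ holds at $(m,\tau)$ iff $\tau$ affirms $\psi^*$. The Boolean steps hold because $\tau$ is possible. Suppose $\tau$ affirms $\Diamond\psi^*$. By Descent, $W\models\Diamond(d\le m\wedge\psi^*)$. So there is some $(m',\tau')\in K$ with $m'\le m$ such that $\tau'$ affirms $\psi^*$. Conversely, suppose there is such a pair. By Recurrence, $W\models\Box(d\ge m'\to\Diamond\psi^*)$. Hence $W\models\Diamond(\tau\wedge\Diamond\psi^*)$, and so $\tau$ affirms $\Diamond\psi^*$. This proves the claim.

If $\tau$ is the type true in $W$, then $(n-1,\tau)\in K$. Since $\varphi$ holds there, $W\models\varphi^*$.

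(2) Let $m$ be greatest with $W\models\Diamond(d=m\wedge\Box\sigma)$. Then $W\models\Box(\Box\sigma\to d\le m)$. If the converse failed, Descent would give some $m'\le m$ with $W\models\Diamond(d=m'\wedge\neg\sigma)$. Recurrence would then give $W\models\Box(d\ge m'\to\Diamond\neg\sigma)$, which contradicts the choice of $m$.
\end{proof}

\section{What does our multiverse look like?}\label{s2}

\subsection{Notation}

We work over a countable transitive model of $ZFC+V=L$, which we simply call $L$. Its ordinals are denoted $Ord$, and sizes are computed in it. A filter is \emph{generic} if it meets every dense class definable over $L$ with parameters. A forcing is \emph{$\kappa$-closed} if descending sequences of length less than $\kappa$ have lower bounds. The transitivity assumption will be discharged at the end of Section~\ref{s3}.

We need the following classical results. For the first two, see Chapter 15 of \citet{Jech}, and for the first also \citet{Gri75}. For the third, see \citet{Fri00} and \citet{Rei07}.

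\begin{fact}\label{imt}
(Intermediate model theorem) If $N\subseteq U\subseteq V$ are transitive models of $ZFC$ and $V$ is an extension of $N$, then $V$ is an extension of $U$.
\end{fact}

\begin{fact}\label{easton}
(Easton) Suppose $\kappa$ is a successor cardinal, $\mathbb R,\mathbb S\in L$, $|\mathbb R|<\kappa$ and $\mathbb S$ is $\kappa$-closed. If $g\times H$ is $\mathbb R\times\mathbb S$-generic and $x\in L$ has size less than $\kappa$, then every subset of $x$ in $L[g\times H]$ is in $L[g]$.
\end{fact}

\begin{fact}\label{class}
Suppose a class forcing is definable over $L$ and, for arbitrarily large successor cardinals $\kappa$, is the product of a set of size less than $\kappa$ and a $\kappa$-closed class. Then it satisfies the forcing theorem and preserves $ZFC$, in the language with a predicate for the generic.
\end{fact}

The next observation is also standard. It is what allows us to reassemble generics that were found separately.

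\begin{lem}\label{auto}
Suppose $\mathbb R\in L$ has size less than a regular cardinal $\kappa$, and $\mathbb S$ is a $\kappa$-closed definable class forcing. If $g$ is $\mathbb R$-generic and $H$ is $\mathbb S$-generic, then $g\times H$ is generic.
\end{lem}

\begin{proof}
Let $D\subseteq\mathbb R\times\mathbb S$ be definable, open and dense. Given $s\in\mathbb S$, build a descending sequence below $s$ with one step for each $r\in\mathbb R$. At that step, pass to some $s'$ for which there is $r'\le r$ with $(r',s')\in D$. If $s^*$ is a lower bound, then $\{r\mid(r,s^*)\in D\}$ is dense in $\mathbb R$. So $H$ contains an $s^*$ with this property, and $g$ meets the corresponding dense set.
\end{proof}

\subsection{A warmup}

The following is not needed later, but it shows how trapping a model can make one button push others.

\begin{prop}\label{warm}
Let $\Sigma$ be a finite set of buttons in $L$. There is an extension $W$ of $L$ that preserves $\omega_1^L$, such that every member of $\Sigma$ is pushed in every extension of $W$ that collapses $\omega_1^L$.
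\end{prop}

\begin{proof}
By the absorption and homogeneity properties of collapse forcing, there is an infinite cardinal $\delta$ such that $Col(\omega,\delta)$ forces $\Box\sigma$ for every $\sigma\in\Sigma$. Let $W$ be an extension by $Col(\omega_1,\delta^+)$. If an extension $V$ of $W$ collapses $\omega_1^L$, then $(\delta^+)^L$ is countable in $V$. So $V$ contains a $Col(\omega,\delta)$-generic $H$. Since $L\subseteq L[H]\subseteq V$, Fact~\ref{imt} makes $V$ an extension of $L[H]$.
\end{proof}

This takes care of a last button. To put another button before it, we need a defect in the universe that is harder to arrange. It must always be repairable without pushing the last button, whatever forcing has been done in the meantime. Once repaired, it must leave no trace from which further buttons could be defined. And if the last button is pushed first, the defect must cease to stand out. The following design is meant to meet these three demands.

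\subsection{Levels, clauses and patterns}

In $L$, let $\kappa_i=\aleph_{\omega\cdot i+2}$ and let $\mathbb C_i=2^{<\kappa_i}$ be the forcing that adds a Cohen subset of $\kappa_i$. For a class $I$ of ordinals, let $\mathbb P_I$ be the product of the $\mathbb C_i$ for $i\in I$, with arbitrary set-sized supports. Write $\mathbb P$ for $\mathbb P_{Ord}$. By $GCH$, $|\mathbb P_\alpha|<\kappa_\alpha$, while $\mathbb P_{[\alpha,Ord)}$ is $\kappa_\alpha$-closed.

Let $\pi$ be G\"odel's pairing function. For each ordinal $c$, let
\[
C_c=\{\pi(c,\xi)\mid\xi\in Ord\}\qquad\text{and}\qquad D_c=\{i+1\mid i\in C_c\}.
\]
We call $c$ a \emph{clause}, the members of $C_c$ its \emph{levels}, and the members of $D_c$ its \emph{children}. Each ordinal is a level of exactly one clause and a child of at most one. The levels of $c$ are at least $c$, and its children are greater than $c$. In particular, $0$ is not a child.

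\begin{defn}
The following are defined in any model of $ZFC$, using its constructible universe.
\begin{enumerate}
\item A level $i$ is \emph{occupied} if there is an $L$-generic filter on $\mathbb C_i$.
\item A clause is \emph{empty} if none of its levels is occupied.
\item The \emph{trail} begins at the clause $0$ and passes from each clause to its least empty child, for as long as there is one. The \emph{depth} $d$ is the number of steps taken.
\item If $C_0$ has a greatest occupied level $\pi(0,\lambda+j)$, where $\lambda$ is zero or a limit and $j<\omega$, then the \emph{dial} $e$ is $j$. Otherwise $e=0$.
\end{enumerate}
\end{defn}

Occupied levels stay occupied in every extension. Our defects will be the empty clauses on the trail, and each of them can be repaired at any of a proper class of levels.

We let a generic decide which levels are occupied to begin with.\footnote{Products like $\mathbb P$ were used by \citet{Rei07} to obtain models with no least ground. The device of letting a generic choose where to force is familiar from \citet{FHR15}.} A \emph{pattern} is a function $h$ on $Ord$ with $h(c)=(f(c),o(c))$, where $f(c)\in C_c$ and $o(c)\in D_c\cup\{0\}$. It determines the class
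\[
A_h=\{f(c)\mid c>0\text{ and }c\notin\operatorname{ran}(o)\}.
\]
Thus $f$ selects a level for each clause, and $o(c)$ names a child of $c$ to be omitted. The value $o(c)=0$ means that no child is omitted. Note that $A_h\cap\beta$ is determined by $h\res\beta$.

Let $\mathbb H$ be the class of set-sized partial patterns in $L$, ordered by reverse inclusion. It is $\kappa$-closed for every $\kappa$. Fix an $\mathbb H\times\mathbb P$-generic pair $(h_0,G)$, where $h_0=(f,o_0)$ and $o_0(0)=0$. Every proper initial segment of $h_0$ is in $L$.

\begin{lem}\label{swap}
Suppose $h'$ is a pattern that differs from $h_0$ in finitely many places. Suppose $G'$ is obtained from $G$ by replacing its $i$th coordinate with any $\mathbb C_i$-generic $b$. Then $(h',G')$ is generic.
\end{lem}

\begin{proof}
The change of pattern is induced by a definable automorphism of $\mathbb H$ that transposes two values at each of finitely many coordinates. So $(h',G)$ is generic. By Lemma~\ref{auto}, $(G\res i)\times b$ is generic for $\mathbb P_{i+1}$. A second application shows that it is mutually generic with $(h',G\res[i+1,Ord))$.
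\end{proof}

\subsection{The worlds}

Call a class $A$ \emph{admissible} if it differs from $A_{h_0}$ by a finite set. Then $A\cap\beta\in L$ for every $\beta$. Suppose $A$ is admissible and $g$ is generic for some $\mathbb R\in L$ with $|\mathbb R|<\kappa_\alpha$. We let
\[
N(g,\alpha,A,G)=\bigcup_{\beta\ge\alpha}L\big[g,\ G\res(A\cap[\alpha,\beta))\big].
\]
Whenever we use this notation, these hypotheses are understood. We usually suppress $G$, and we write $\emptyset$ for the trivial generic.

By Lemma~\ref{auto}, $(g,h_0,G\res[\alpha,Ord))$ is generic for $\mathbb R\times\mathbb H\times\mathbb P_{[\alpha,Ord)}$, and Fact~\ref{class} applies to this product. Our model is $L[X]$ for a class $X$ definable from that generic, so it satisfies $ZFC$. The same remarks apply to the pairs $(h',G')$ of Lemma~\ref{swap}.

\begin{lem}\label{worlds}
Let $U=N(g,\alpha,A)$ and $\beta\ge\alpha$.
\begin{enumerate}
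\item If $x\in L$ has size less than $\kappa_\beta$, then every subset of $x$ in $U$ belongs to $L[g,G\res(A\cap[\alpha,\beta))]$.
\item A level $i\ge\alpha$ is occupied in $U$ iff $i\in A$. A level $i<\alpha$ is occupied in $U$ iff it is occupied in $L[g]$.
\item $U$ is an extension of $N(\emptyset,\beta,A)$.
\item Every extension of $U$ has the form $N(g',\alpha',A)$ with $\alpha'\ge\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The subset belongs to $L[g,G\res(A\cap[\alpha,\gamma))]$ for some $\gamma\ge\beta$. Factor this product at $\beta$ and apply Fact~\ref{easton}.

(2) The second statement follows from (1) with $\beta=\alpha$. If $i\ge\alpha$ and $i\in A$, then the $i$th coordinate of $G$ occupies $i$. Now suppose $i\ge\alpha$ and $i\notin A$. By (1) with $\beta=i+1$, any function $b:\kappa_i\to2$ in $U$ lies in an extension of $L$ by a poset of size less than $\kappa_i$. If all proper initial segments of $b$ are in $L$, then a single condition in that generic decides cofinally many of them, and so $b\in L$. Hence $b$ is not $\mathbb C_i$-generic.

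(3) Let $k=g\times G\res(A\cap[\alpha,\beta))$. This is generic for a poset of size less than $\kappa_\beta$. By (1), $N(\emptyset,\beta,A)$ has no new subsets of that poset. So $k$ is generic over $N(\emptyset,\beta,A)$, and the resulting extension is $U$.

(4) Consider $U[q]$, where $q$ is generic over $U$ for a poset $\mathbb Q$ whose domain is an ordinal $\mu$. Choose $\alpha'\ge\alpha$ with $\mu<\kappa_{\alpha'}$, and let $k=g\times G\res(A\cap[\alpha,\alpha'))$. By (1), $\mathbb Q\in L[k]$. So $g'=k*q$ is generic for an iteration in $L$ that has a dense subset of size less than $\kappa_{\alpha'}$, and $U[q]=N(g',\alpha',A)$.
\end{proof}

\section{When the logic has finite depth}\label{s3}

We begin with the lemma that shares its trapping step with Meadows's argument. It says that a necessary truth survives if we make changes far enough out, remove one more generic, and then allow arbitrary forcing to supply a replacement for it.

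\begin{lem}\label{dom}
(Domination) Let $h$ be a pattern that differs from $h_0$ in finitely many places, and suppose $N(g,\alpha,A_h)\models\Box\theta$. Then there is some $\beta\ge\alpha$ with the following property.

Let $h'$ be a pattern that differs from $h$ in finitely many places, all of them at least $\beta$. Let $i\in A_{h'}\setminus\beta$ and $A=A_{h'}\setminus\{i\}$. If $V=N(g',\alpha',A)$ includes $N(g,\alpha,A)$, and $i$ is occupied in $V$, then $V\models\theta$.
\end{lem}

\begin{proof}
The model $N(g,\alpha,A_h,G)$ is uniformly definable from $(g,h,G\res[\alpha,Ord))$. So some condition $(r,t,p)\in\mathbb R\times\mathbb H\times\mathbb P_{[\alpha,Ord)}$ in this generic forces that the model so defined satisfies $\Box\theta$. Choose $\beta\ge\alpha$ above the domains of $t$ and $p$.

Given $h'$, $i$ and $V$, fix a $\mathbb C_i$-generic $b\in V$. Let $G'$ be $G$ with $b$ as its $i$th coordinate. By Lemmas~\ref{swap} and~\ref{auto}, $(g,h',G'\res[\alpha,Ord))$ is generic. It still contains $(r,t,p)$, since nothing has changed below $\beta$. Hence
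\[
U'=N(g,\alpha,A_{h'},G')\models\Box\theta.
\]
The model $U'$ is generated by $N(g,\alpha,A)$ and $b$. So for $\gamma=\max(\alpha,\alpha')$ we have
\[
N(\emptyset,\gamma,A)\subseteq U'\subseteq V.
\]
By Lemma~\ref{worlds}(3), $V$ is an extension of the model on the left. By Fact~\ref{imt}, it is an extension of $U'$. Thus $V\models\theta$.
\end{proof}

We can now secure any finite part of Recurrence.

\begin{thm}\label{finite}
Let $1\le n<\omega$ and let $\Sigma$ be a finite set of sentences. There is a model $W=N(g,\alpha,A)$ that satisfies $d=n-1$, Descent, Access, and the instances of Recurrence for $\sigma\in\Sigma$.
\end{thm}

\begin{proof}
Our plan is to work outward from depth $0$. At each depth, we first force until no further possibility from $\Sigma$ can be lost at that depth. We then empty a clause so remote that this work is undisturbed.

For $m<n$, we recursively define a clause $c_m$, a pattern $h_m=(f,o_m)$ and a model $U_m=N(g_m,\alpha_m,A_{h_m})$, starting with $c_0=0$ and $h_0$. We maintain the following.
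\begin{enumerate}
\item[(i)] $o_m(c_k)=c_{k+1}$ for $k<m$, and $o_m(c_m)=0$. Elsewhere $o_m$ agrees with $o_0$.
\item[(ii)] In $U_m$, the only empty child of $c_k$ is $c_{k+1}$ for each $k<m$, and $c_m$ has no empty child.
\end{enumerate}
Forcing cannot create empty clauses. So if a model satisfies (ii), the trail in any of its extensions is an initial segment of $c_0,\dots,c_m$, and further forcing can only shorten it. Moreover, (ii) continues to hold in the extensions of depth $m$.

Stage $m$ begins with a model $U_m^-$, of the form $N(g,\alpha,A_{h_m})$, that satisfies (ii). For $m=0$ we take $N(\emptyset,0,A_{h_0})$, which works because $o_0(0)=0$. Among the extensions of $U_m^-$ of depth $m$, choose $U_m$ so that the set
\[
\Sigma_m=\{\sigma\in\Sigma\mid U_m\models\Diamond(d=m\wedge\sigma)\}
\]
is as small as possible. By Lemma~\ref{worlds}(4), $U_m$ has the required form. Let $\theta_m$ be the sentence
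\[
d=m\ \to\ \bigwedge_{\sigma\in\Sigma_m}\Diamond(d=m\wedge\sigma)\ \wedge\bigwedge_{\sigma\in\Sigma\setminus\Sigma_m}\neg\Diamond(d=m\wedge\sigma).
\]
Forcing can only shrink the set of possibilities, so minimality gives $U_m\models\Box\theta_m$. Let $\beta_m\ge\alpha_m$ be supplied by Lemma~\ref{dom}.

If $m<n-1$, choose a child $c_{m+1}\ge\beta_m$ of $c_m$ with $o_0(c_{m+1})=0$. There is one because $h_0$ is generic. Obtain $h_{m+1}$ from $h_m$ by setting $o_{m+1}(c_m)=c_{m+1}$. Then $A_{h_{m+1}}=A_{h_m}\setminus\{f(c_{m+1})\}$, and we let
\[
U_{m+1}^-=N(g_m,\alpha_m,A_{h_{m+1}}).
\]
By Lemma~\ref{worlds}(2), this model has the same occupied levels as $U_m$, apart from $f(c_{m+1})$. All levels of $c_{m+1}$ are at least $\alpha_m$, so $c_{m+1}$ is now empty. Every other clause keeps its status. If $c$ is a child of $c_{m+1}$, then $f(c)\in A_{h_{m+1}}\setminus\alpha_m$, so $c$ is not empty. Thus (ii) holds for $m+1$, and the recursion continues.

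Let $W=U_{n-1}$ and $A=A_{h_{n-1}}$. By (ii) and the remark following it, $W$ satisfies $d=n-1$ and Descent.

\begin{claim*}
(1) $W$ satisfies Access.

(2) $N(g_m,\alpha_m,A)\subseteq W$ for every $m<n$.

(3) Every extension of $W$ of depth $m$ satisfies $\theta_m$.
\end{claim*}

For (1), let $V=N(g',\alpha',A)$ be an extension of $W$ of depth $k\ge m$, and let $j<\omega$. Choose $i_0=\pi(0,\lambda+j)\ge\alpha'$, where $\lambda$ is a limit ordinal. If $m<k$, also choose a level $i_1\ge\alpha'$ of $c_{m+1}$. Let $A'$ be $A$ together with these one or two levels, and let $V'=N(g',\alpha',A')$. This includes $V$, and both are extensions of $N(\emptyset,\gamma,A)$ for large $\gamma$. So $V'$ is an extension of $V$.

By Lemma~\ref{worlds}(2), the chosen levels are the only newly occupied ones. Since $A\cap C_0=\emptyset$, the greatest occupied level of $C_0$ is $i_0$, and so $e=j$ in $V'$. The clauses $c_1,\dots,c_m$ are still empty, and $c_m$ has no empty child. So $d=m$ in $V'$.

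For (2), suppose $m<n-1$. Since $U_{m+1}^-\subseteq U_{m+1}$, Lemma~\ref{worlds}(1) shows that $g_m$ and $G\res(A_{h_{m+1}}\cap[\alpha_m,\alpha_{m+1}))$ belong to $L[g_{m+1}]$. As $A\subseteq A_{h_{m+1}}$, it follows that
\[
N(g_m,\alpha_m,A)\subseteq N(g_{m+1},\alpha_{m+1},A).
\]
The last model in this chain is $W$.

For (3), the case $m=n-1$ holds because $W\models\Box\theta_{n-1}$. So let $V=N(g',\alpha',A)$ be an extension of $W$ of depth $m<n-1$. Then some level $i$ of $c_{m+1}$ is occupied in $V$, and $i\ge c_{m+1}\ge\beta_m$. Obtain $h'$ from $h_{n-1}$ by making two changes: omit no child of $c_m$, and select $i$ as the level of $c_{m+1}$. Then
\[
A_{h'}=A\cup\{i\}\qquad\text{and}\qquad i\notin A.
\]
Moreover, $h'$ can differ from $h_m$ only at $c_{m+1},\dots,c_{n-1}$, all of which are at least $\beta_m$. By (2), $V$ includes $N(g_m,\alpha_m,A)$. So Lemma~\ref{dom}, applied to $U_m$, gives $V\models\theta_m$. This proves the claim.

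Finally, suppose $\sigma\in\Sigma$ and $W\models\Diamond(d=m\wedge\sigma)$. An extension witnessing this satisfies $\theta_m$, so $\sigma\in\Sigma_m$. Now let $V$ be any extension of $W$ of depth at least $m$. By Access, it has an extension of depth $m$. That extension also satisfies $\theta_m$, and hence $\Diamond(d=m\wedge\sigma)$. Thus $V\models\Diamond(d=m\wedge\sigma)$, as Recurrence requires.
\end{proof}

It remains to apply compactness, as \citet{Ham03} does for the maximality principle.

\begin{proof}[Proof of Theorem~\ref{main} for finite $n$]
Let $T_n$ consist of $ZFC$, the sentence $d=n-1$, and all instances of Descent, Access and Recurrence. Fix a finite subset of $T_n$. The proof of Theorem~\ref{finite} produces a model of it from a countable transitive model of a sufficiently large finite fragment of $ZFC+V=L$. By reflection, $ZFC$ proves that such a transitive model exists. So if $ZFC$ is consistent, then so is $T_n$.

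Let $W_n\models T_n$. Lemmas~\ref{upper} and~\ref{lower}(1) give $\Force^{W_n}=\Lambda_n$. By Descent and Access, the sentences $d\le m$ for $m<n-1$ are pairwise inequivalent unpushed buttons. By Lemma~\ref{lower}(2), every other button is pushed or is equivalent to one of these. In particular, any two buttons are comparable.
\end{proof}

Taking $n=2$ answers both of the questions in Section~\ref{s1}.

\section{When the logic is $S4.3$}\label{s4}

The definitions of depth and dial were the same for every $n$. This lets us pass to the limit.

\begin{proof}[Proof of Theorem~\ref{main} for $n=\omega$]
Let $T_\omega$ consist of:
\begin{itemize}
\item $ZFC$ and all instances of Descent and Access;
\item the sentence $d\ge k$ for each $k<\omega$; and
\item every substitution instance of every formula in $\Lambda_\omega$.
\end{itemize}
Since $\Lambda_\omega\subseteq\Lambda_n=\Force^{W_n}$, each finite subset of $T_\omega$ holds in $W_n$ for all sufficiently large $n$. So $T_\omega$ has a model $W$. The third group of axioms gives $\Lambda_\omega\subseteq\Force^W$. Lemma~\ref{upper} gives $\Force^W\subseteq\Lambda_n$ for every finite $n$. Hence $\Force^W=\Lambda_\omega$, which is $S4.3$ by Fact~\ref{modal}.
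\end{proof}

\section{Discussion}\label{s5}

It is worth separating the roles played by the two generics. Ordinary clauses receive their levels from $h_0$, so a clause that has been repaired at some unexpected level still looks ordinary. The same generic leaves many clauses empty away from the trail, so a defect that has been cut off from the trail also looks ordinary. Lemma~\ref{dom} turns both remarks into a proof. The trapped model $U'$ need not be one that we built, and its generic may have been supplied by a forcing about which we know nothing. We only need it to contain the right condition.

The construction also shows how the logic changes as we move through a multiverse. Each of our three schemata passes from a model to its extensions. So an extension of $W_n$ of depth $m$ has logic $\Lambda_{m+1}$. By pushing the buttons one at a time, we visit each of $\Lambda_n,\Lambda_{n-1},\dots,\Lambda_1$ in turn.

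I'll close with three things that the argument does not deliver. First, the models in Theorem~\ref{main} come from compactness and may be ill-founded. The questions we set out to answer concern arbitrary models of $ZFC$, but it is natural to ask whether a transitive model can have one of these logics. Theorem~\ref{finite} only gives transitive models for finitely many instances of Recurrence at a time.

Second, all of our logics extend $S4.3$. Lemma~\ref{dom} requires each defect to lie beyond all the preparation made for the previous one, and this imposes a linear order. I do not know whether $\Force^W$ can properly extend $S4.2$ without containing $S4.3$. Nor do these examples settle the further question of \citet{HL08} whether $\Force^W$ is always closed under necessitation, since every $\Lambda_n$ is.

Third, our defects are hidden among a proper class of generics, and the models of Theorem~\ref{finite} have no least ground. \citet{Usu19} has shown that an extendible cardinal guarantees a least ground. It would be interesting to know whether $S4.3$ can still occur in the presence of such a cardinal.

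\subsection*{Conclusion}

The modal logic of forcing of a model of $ZFC$ need not be $S4.2$ or $S5$. It can be $S4.3$, and it can be the logic of linear preorders with at most $n$ clusters for any finite $n\ge1$. The trapping argument that identifies the worlds of a multiverse can thus also be used to control which statements are necessary in them.

\begin{thebibliography}{99}

\bibitem[Chagrov and Zakharyaschev(1997)]{CZ97}
Alexander Chagrov and Michael Zakharyaschev.
\newblock \emph{Modal Logic}.
\newblock Oxford University Press, 1997.

\bibitem[Friedman(2000)]{Fri00}
Sy~D. Friedman.
\newblock \emph{Fine Structure and Class Forcing}.
\newblock De Gruyter, 2000.

\bibitem[Fuchs et~al.(2015)]{FHR15}
Gunter Fuchs, Joel~David Hamkins, and Jonas Reitz.
\newblock Set-theoretic geology.
\newblock \emph{Annals of Pure and Applied Logic}, 166(4):464--501, 2015.

\bibitem[Grigorieff(1975)]{Gri75}
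Serge Grigorieff.
\newblock Intermediate submodels and generic extensions in set theory.
\newblock \emph{Annals of Mathematics}, 101(3):447--490, 1975.

\bibitem[Hamkins(2003)]{Ham03}
Joel~David Hamkins.
\newblock A simple maximality principle.
\newblock \emph{Journal of Symbolic Logic}, 68(2):527--550, 2003.

\bibitem[Hamkins et~al.(2015)]{HLL15}
Joel~David Hamkins, George Leibman, and Benedikt L\"owe.
\newblock Structural connections between a forcing class and its modal logic.
\newblock \emph{Israel Journal of Mathematics}, 207(2):617--651, 2015.

\bibitem[Hamkins and Linnebo(2022)]{HLin22}
Joel~David Hamkins and {\O}ystein Linnebo.
\newblock The modal logic of set-theoretic potentialism and the potentialist maximality principles.
\newblock \emph{Review of Symbolic Logic}, 15(1):1--35, 2022.

\bibitem[Hamkins and L\"owe(2008)]{HL08}
Joel~David Hamkins and Benedikt L\"owe.
\newblock The modal logic of forcing.
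\newblock \emph{Transactions of the American Mathematical Society}, 360(4):1793--1817, 2008.

\bibitem[Jech(2003)]{Jech}
Thomas Jech.
\newblock \emph{Set Theory}.
\newblock Springer, third edition, 2003.

\bibitem[Meadows(2025)]{Mea25}
Toby Meadows.
\newblock Internal categoricity and the generic multiverse.
\newblock arXiv preprint, August 2025.

\bibitem[Reitz(2007)]{Rei07}
Jonas Reitz.
\newblock The ground axiom.
\newblock \emph{Journal of Symbolic Logic}, 72(4):1299--1317, 2007.

\bibitem[Stavi and V\"a\"an\"anen(2002)]{SV02}
Jonathan Stavi and Jouko V\"a\"an\"anen.
\newblock Reflection principles for the continuum.
\newblock In \emph{Logic and Algebra}, volume 302 of \emph{Contemporary Mathematics}, pages 59--84. American Mathematical Society, 2002.

\bibitem[Steel(2014)]{Ste14}
John~R. Steel.
\newblock G\"odel's program.
\newblock In Juliette Kennedy, editor, \emph{Interpreting G\"odel: Critical Essays}. Cambridge University Press, 2014.

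\bibitem[Usuba(2019)]{Usu19}
Toshimichi Usuba.
\newblock Extendible cardinals and the mantle.
\newblock \emph{Archive for Mathematical Logic}, 58:71--75, 2019.

\end{thebibliography}

\end{document}
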